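\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\ir}{\mathrm{Irr}}
\newcommand{\ird}{\ir_{d,n}(\CC)}
\newcommand{\irdd}{\ir_{d,n+1}(\CC)}
\newcommand{\rd}{\mathrm{Red}_{d,n}(\CC)}
\newcommand{\pld}{\mathrm{Poly}_{d,n}(\CC)}

\title[Stability for the space of irreducible polynomials]{A short proof of cohomological stability for the space of complex irreducible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
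We give short proofs of W.~Chen's two stability theorems for the space of irreducible complex polynomials of degree $d$ in $n$ variables. Stability of the compactly supported cohomology in $n$ follows from a change of variable, as in completing the square. The argument works with arbitrary coefficients and gives the stable range $i\le 2n$ for every $d$, which contains the original range.
\end{abstract}

\maketitle

\section{Introduction}

The number of irreducible polynomials in several variables over a finite field has two different limiting behaviors. For a field $F$, put
$$\ir_{d,n}(F):=\{f\in F[x_1,\dots,x_n] : f \text{ is irreducible of total degree } d\}/F^\times .$$
The count $|\ir_{d,n}(\fq)|$ is a polynomial in $q$. Carlitz \cite{Car} found its leading asymptotics for $n>1$ as $d\to\infty$, and Hyde \cite{Hyde} showed that each of its coefficients is eventually constant as $n\to\infty$.

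Guided by the dictionary of Church--Ellenberg--Farb \cite{CEF} between counting and topology, Chen \cite{Chen} asked whether the cohomology of the manifold $\ird$ stabilizes in $d$, and whether its compactly supported cohomology stabilizes in $n$. The two main theorems of \cite{Chen} say that both do. We reprove the first as stated there, and the second in a stronger form.

\begin{thm}\label{low}
Let $n>1$ and $d\ge1$. In the range $0\le i\le 2\left[\binom{d+n-1}{n-1}-n-1\right]$, the group $H_i(\ird;\ZZ)$ is isomorphic to $\ZZ$ for even $i$ and is zero for odd $i$.
\end{thm}

Adjoining an unused variable does not affect irreducibility, so $\ird$ is a closed subspace of $\irdd$.

\begin{thm}\label{high}
Let $n,d\ge1$ and let $A$ be an abelian group. The restriction map
$$H^i_c(\irdd;A)\longrightarrow H^i_c(\ird;A)$$
is an isomorphism for $i\le 2n$ and is injective for $i=2n+1$.
\end{thm}

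\begin{rmk}
Theorem 1.2 of \cite{Chen} is this isomorphism for $A=\QQ$, for $n,d>1$, and for
$$i<\frac{2n}{d-1}-\frac{(d-2)(d-3)}{2}-1.$$
The right side is at most $2n-1$, so Theorem \ref{high} contains that statement. The further results of \cite{Chen} on the values of the stable groups are not treated here.
\end{rmk}

Chen's proof of stability in $n$ is an induction on $d$. It stratifies the reducible polynomials by factorization type, identifies the strata with products of symmetric powers, applies the transfer, and compares two spectral sequences page by page. Our proof of Theorem \ref{high} needs none of these steps. Call the new variable $y$. The substitutions
$$y\longmapsto y+c_0+c_1x_1+\dots+c_nx_n$$
split a factor $\CC^{n+1}$ off the space of irreducible polynomials of any fixed positive degree in $y$. Hence the polynomials that involve $y$ contribute nothing to $H^i_c$ for $i<2n+2$. The details are in Section \ref{sec high}. Theorem \ref{low} is a codimension count, given in Section \ref{sec low}.

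\begin{rmk}[\textbf{Related works}]
The closest work is \cite{Chen}, although we assume none of its results. Our proof of Theorem \ref{low} keeps Chen's idea, which goes back to Carlitz, that reducible polynomials are rare. There we only remove the stratification and the spectral sequence. The new argument is the proof of Theorem \ref{high}.

The ingredients of that argument are classical. Shifting a variable to normalize the second coefficient of a polynomial is the simplest Tschirnhaus transformation. Comparing a variety with the fixed locus of an additive group action goes back to Horrocks \cite{Hor} and Bia{\l}ynicki-Birula \cite{BB}, and Hu \cite{Hu} makes such comparisons for the Chow groups and homology of projective varieties. In our case $\ird$ is the fixed locus of $\CC^{n+1}$ acting on $\irdd$. We know of no earlier use of this action to prove stability for these spaces.

In another direction, Asvin G and O'Desky \cite{GO} use the stratification by factorization type to compute the class of the space of irreducible hypersurfaces in the Grothendieck ring of varieties.
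\end{rmk}

\section{From counting to cohomology}\label{sec count}

We describe the action over an arbitrary field $F$, since its effect is easiest to see by counting. Write $x=(x_1,\dots,x_n)$ and $y=x_{n+1}$. Let $L\cong F^{n+1}$ be the additive group of polynomials in $x$ of degree at most $1$. It acts on $F[x,y]$ by the $F$-algebra automorphisms
$$(\ell\cdot f)(x,y):=f(x,\,y+\ell(x)).$$
Neither $\ell$ nor its inverse $-\ell$ can raise the total degree or the degree in $y$, so both degrees are preserved. Automorphisms also preserve irreducibility. Thus $L$ acts on $\ir_{d,n+1}(F)$. If $\deg_yf=k\ge1$, the binomial theorem gives
\begin{equation}\label{shift}
f=a\,y^k+b\,y^{k-1}+\cdots\quad\Longrightarrow\quad
\ell\cdot f=a\,y^k+(b+ka\ell)\,y^{k-1}+\cdots,
\end{equation}
where $a,b\in F[x]$, $a\neq0$, and the dots denote terms of lower degree in $y$.

As motivation, take $F=\fq$ of characteristic greater than $d$. If $\ell\cdot f$ is a scalar multiple of $f$, then \eqref{shift} forces the scalar to be $1$ and $\ell$ to be $0$. So $L$ acts freely on $\ir_{d,n+1}(\fq)\setminus\ir_{d,n}(\fq)$, and
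$$|\ir_{d,n+1}(\fq)|\equiv|\ir_{d,n}(\fq)| \pmod{q^{n+1}}.$$
This matches the rate of convergence in Theorem 1.1 of \cite{Hyde}. Over $\CC$, the factor $q^{n+1}$ will become a Cartesian factor $\CC^{n+1}$.

\section{Preliminary lemmas}

We use four textbook facts about compactly supported cohomology with constant coefficients (see \cite{Bre}). All spaces below are locally compact Hausdorff. Those to which we apply the facts are semialgebraic, so their sheaf and singular cohomology agree.
\begin{enumerate}
\item[(F1)] For $Z$ closed in $X$, restriction to $Z$ fits into a long exact sequence
$$\cdots\to H^i_c(X\setminus Z)\to H^i_c(X)\to H^i_c(Z)\to H^{i+1}_c(X\setminus Z)\to\cdots.$$
\item[(F2)] $H^i_c(\RR^m\times S)\cong H^{i-m}_c(S)$. In particular, this group is zero for $i<m$.
\item[(F3)] If $Z$ is a complex quasi-projective algebraic set, then $H^i_c(Z)=0$ for $i>2\dim_\CC Z$.
\item[(F4)] If $M$ is a complex manifold of dimension $N$, then $H_i(M)\cong H^{2N-i}_c(M)$.
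\end{enumerate}

Fix $n$. Let $V_j$ be the vector space of polynomials in $\CC[x]$ of degree at most $j$, and let $P_j$ be its projectivization. There are $h_j:=\binom{j+n-1}{n-1}$ monomials of degree $j$, so
$$N_j:=\dim_\CC P_j=h_1+\dots+h_j,\qquad n=h_1\le h_2\le\cdots.$$
Set $\pld:=P_d\setminus P_{d-1}$ and $\rd:=\pld\setminus\ird$.

\begin{lemma}\label{codim}
The subset $\rd$ is Zariski closed in $\pld$, of codimension at least $h_d-n$. In particular, $\ird$ is open in $P_d$.
\end{lemma}

\begin{proof}
A point of $\pld$ is reducible exactly when it lies in the image of one of the multiplication maps $P_k\times P_{d-k}\to P_d$ with $1\le k\le d-1$. These are morphisms of projective varieties, so each image is Zariski closed, of codimension at least
\[
N_d-N_{d-k}-N_k=(h_d-h_1)+\sum_{j=2}^{k}\bigl(h_{j+d-k-1}-h_j\bigr)\ \ge\ h_d-n. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{low}}\label{sec low}

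Let $i\le 2(h_d-n-1)$ and put $j=2N_d-i$. By Lemma \ref{codim} and (F3), the compactly supported cohomology of $\rd$ vanishes in degrees $j-1$ and $j$. Hence (F4) and (F1) give
$$H_i(\ird;\ZZ)\cong H^j_c(\ird;\ZZ)\cong H^j_c(\pld;\ZZ)\cong H_i(\pld;\ZZ).$$
Scaling the terms of degree less than $d$ down to zero is a deformation retraction of $\pld$ onto the projective space $\CC P^{h_d-1}$ of forms of degree $d$. Since $i\le 2(h_d-1)$, the last group is $\ZZ$ for even $i\ge0$ and zero for odd $i$. \qed

\section{Proof of Theorem \ref{high}}\label{sec high}

Filter $\irdd$ by the closed subspaces $X_k:=\{[f]\in\irdd:\deg_yf\le k\}$, so that
$$\ird=X_0\subseteq X_1\subseteq\dots\subseteq X_d=\irdd.$$
Let $U_k:=X_k\setminus X_{k-1}$ for $1\le k\le d$. By Lemma \ref{codim}, all these spaces are locally closed in a projective space, hence locally compact. The group $L\cong\CC^{n+1}$ of Section \ref{sec count} acts continuously on each $U_k$.

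\begin{prop}\label{split}
For $1\le k\le d$, there are a closed subspace $S_k\subseteq U_k$ and a homeomorphism $U_k\cong\CC^{n+1}\times S_k$.
\end{prop}

In one variable, a shift of $y$ removes the coefficient $b$ in \eqref{shift}. Here we can only change $b$ by elements of $aL$, so we make it orthogonal to $aL$ instead.

\begin{proof}
Fix Hermitian inner products on $L$ and $V_d$. For $[f]\in U_k$, write $f=ay^k+by^{k-1}+\cdots$. Then $b\in V_d$, and $a$ is a nonzero polynomial of degree at most $d-1$. So
$$M:L\to V_d,\qquad M\ell:=ka\ell,$$
is an injective linear map, and $M^*M$ is invertible. Define
$$\tau(f):=(M^*M)^{-1}M^*b\ \in L.$$
This is continuous in the coefficients of $f$. Multiplying $f$ by $c\in\CC^\times$ multiplies both $M^*M$ and $M^*b$ by $|c|^2$, so $\tau$ is a well-defined continuous map $U_k\to L$.

By \eqref{shift}, acting by $\ell\in L$ leaves $M$ unchanged and replaces $b$ by $b+M\ell$. Therefore
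$$\tau(\ell\cdot u)=\tau(u)+\ell\qquad\text{for all }u\in U_k.$$
Put $S_k:=\tau^{-1}(0)$. The continuous map $L\times S_k\to U_k$, $(\ell,s)\mapsto\ell\cdot s$, then has the continuous inverse $u\mapsto\bigl(\tau(u),\,(-\tau(u))\cdot u\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Proposition \ref{split} and (F2), we have $H^i_c(U_k;A)=0$ for $i\le 2n+1$. The exact sequence
$$H^i_c(U_k;A)\to H^i_c(X_k;A)\to H^i_c(X_{k-1};A)\to H^{i+1}_c(U_k;A)$$
from (F1) shows that restriction from $X_k$ to $X_{k-1}$ is bijective for $i\le2n$ and injective for $i=2n+1$. The map in the theorem is the composite of these restrictions for $k=d,\dots,1$.
\end{proof}

\begin{rmk}
The proof used only that $\irdd$ is locally closed and $L$-invariant. So the same conclusion holds for any locally closed $L$-invariant set of nonzero polynomials of bounded degree in $\CC[x,y]$, taken up to scalars, and its subset of polynomials not involving $y$. The reducible polynomials of degree $d$ and the squarefree polynomials of degree $d$ are examples.
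\end{rmk}

\end{document}
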